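\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sr}{\mathsf r}
\newcommand{\sll}{\mathsf l}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title[LDP for the first row of a tensor product]{Large deviations for the first row of the tensor product of two representations of $U(N)$}
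\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We take two irreducible representations of $U(N)$ whose highest weights have entries of order $N$, and draw an irreducible component of their tensor product with probability proportional to its dimension. We prove that the first row of its highest weight obeys a full large deviation principle at speed $N$, and we compute the rate function. The limit shapes need not be smooth, and both factors may have any number of outlying rows. Above the typical value, the rate comes from the asymptotics of characters. Below it, the rate is a sum over the outliers, in which the $i$th row of each factor is paired with the $i$th row from the bottom of the other.
\end{abstract}

\maketitle

\section{Introduction}

Decomposing the tensor product $V_\la\otimes V_\mu$ of two irreducible representations of $U(N)$ is one of the oldest problems of representation theory. The multiplicities $c_{\la\mu}^\nu$, the Littlewood--Richardson coefficients, have no closed formula. For large $N$ one therefore draws a component at random and asks what its highest weight $\nu$ looks like. When the rows of $\la$ and $\mu$ grow faster than $N$, the global shape of $\nu$ is given by the free convolution \cite{Bi95,CNS}. When they are of order $N$, the lattice remains visible in the limit, and Bufetov and Gorin \cite{BG15} showed that the shape is given by another operation, the quantized free convolution. The global fluctuations in this regime were found in \cite{BG18}, and large deviation estimates at speed $N^2$ in \cite{BGH}. Less is known about the first row $\nu_1$. Its law was studied at fixed $N$ in \cite{CLS}. Ahn \cite{Ahn} obtained Airy fluctuations for products of sufficiently many factors without outliers. Bufetov and Zografos \cite{BZ} detected a transition of Baik--Ben Arous--P\'ech\'e type in the $1/N$ correction to the mean empirical measure. Our subject is the large deviations of $\nu_1$.

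Large deviation estimates for a single row of a random diagram have mostly relied on an explicit formula for its law. This is the case for the Plancherel measure \cite{Se98,DeuZe} and for discrete log-gases \cite{Jo00,BGG}. There is no such formula here and, to our knowledge, the problem was open even without outliers. The same difficulty arises for random matrices, where it has been overcome by tilting the law with a rank one spherical integral. This was done by Guionnet and Husson \cite{GH20} for Wigner matrices, by Guionnet and Ma\"ida \cite{GM20} for $A+UBU^*$, which is the semiclassical limit of our model, and recently in \cite{GHR} for polynomials in Gaussian matrices. As noted in \cite{MP}, the tilt does not reach the deviations that push an outlier back towards the bulk. Those were treated by other means for finite rank deformations \cite{BGM,MP}, and by Boursier and Guionnet \cite{BoG} for a Gaussian matrix plus a matrix with one outlier. The latter paper conjectures an additive formula when there are several outliers.

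We obtain the deviations of $\nu_1$ on both sides, for arbitrary outliers. Above the typical value we adapt the argument of \cite{GM20}, with a normalized character as the tilt. Most of the work concerns the other side. There we tilt several rows at once and give the \emph{smallest} parameter to the longest row. The mean of this tilt cannot be computed, but restriction to $U(1)\times U(N-1)$ bounds it sharply, and a two-term inclusion--exclusion inequality provides the matching lower bound. The shortest rows of $\la$ and $\mu$ also affect the answer. We handle them by writing the distribution function of $\nu_1$ as a skew Schur function.

\section{Statement of the results}

A signature of length $N$ is a sequence $\kappa=(\kappa_1\ge\dots\ge\kappa_N)\in\Z^N$, whose entries we call rows. Let $V_\kappa$ be the irreducible representation of $U(N)$ with highest weight $\kappa$, let $s_\kappa$ be its character and $d_\kappa$ its dimension. Given two signatures $\la$ and $\mu$, we draw $\nu$ according to
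\[
\PP(\nu)=\PP_{\la,\mu}(\nu):=\frac{c_{\la\mu}^\nu\,d_\nu}{d_\la d_\mu}.
\]
The particles and the empirical measure of $\kappa$ are
\[
y_i(\kappa):=\frac{\kappa_i-i+1}{N},\qquad m[\kappa]:=\frac1N\sum_{i=1}^N\delta_{y_i(\kappa)}.
\]
The signatures $\la$ and $\mu$ depend on $N$ in the following way.

\begin{assumption}\label{hyp}\mbox{}
\begin{itemize}
\item[$(H_{\rm bulk})$] The rows of $\la$ and $\mu$ are uniformly $O(N)$, and $m[\la]$ and $m[\mu]$ converge weakly to $m_a$ and $m_b$.
\item[$(H_{\rm edge})$] For every fixed $i\ge1$, we have $y_i(\la)\to a_i$, $y_{N+1-i}(\la)\to a_{-i}$, $y_i(\mu)\to b_i$ and $y_{N+1-i}(\mu)\to b_{-i}$.
\end{itemize}
\end{assumption}

Any pair of sequences with rows $O(N)$ satisfies this assumption along a subsequence. The limits $m_a,m_b$ belong to the set $\mathcal M$ of compactly supported probability measures with density at most $1$. For $\xi\in\mathcal M$, let $\sll(\xi)$ and $\sr(\xi)$ be the ends of its support. Then $a_1\ge a_2\ge\dots\ge\sr(m_a)$ and $a_{-1}\le a_{-2}\le\dots\le\sll(m_a)$. We speak of an outlier at the top if $a_i>\sr(m_a)$, and at the bottom if $a_{-i}<\sll(m_a)$.

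We now describe the rate function. For $\xi\in\mathcal M$, set
\[
U_\xi(z):=\int\log|z-y|\,\xi(\dd y),\qquad G_\xi(z):=\int\frac{\xi(\dd y)}{z-y}.
\]
The function $U_\xi$ is continuous on $\R$. We use $G_\xi$ outside $(\sll(\xi),\sr(\xi))$, and it may be infinite at the two ends. For $\theta>0$, let $K_\xi(\theta)$ be the minimizer of $z\mapsto\theta z-U_\xi(z)$ on $[\sr(\xi),\infty)$. It solves $G_\xi(z)=\theta$ if $\theta<G_\xi(\sr(\xi))$ and equals $\sr(\xi)$ otherwise. We put $K_\xi(\infty)=\sr(\xi)$. For $\theta<0$, let $K_\xi(\theta)$ be the minimizer on $(-\infty,\sll(\xi)]$. The quantized $R$-transform is
\[
R_\xi(\theta):=K_\xi(\theta)-\frac1{\e^\theta-1},
\]
extended by continuity at $0$. The quantized free convolution $m=m_a\otimes m_b$ is the element of $\mathcal M$ such that $R_m=R_{m_a}+R_{m_b}$ near $0$ (see \cite{BG15}, where all measures are translated by $1$). We write $r:=\sr(m)$ and abbreviate the subscripts $m_a,m_b$ to $a,b$.

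To account for an outlier at $t\in\R$, let $K_\xi(\theta,t):=K_\xi(\theta)\vee t$ if $\theta>0$ and $K_\xi(\theta,t):=K_\xi(\theta)\wedge t$ if $\theta<0$. Set $\La_\xi(0,t):=0$ and
\begin{align*}
\La_\xi(\theta,t)&:=\theta K_\xi(\theta,t)-U_\xi(K_\xi(\theta,t))-1-\log|1-\e^{-\theta}|,\\
\La_\xi^*(w,t)&:=\sup_{\theta\in\R}\{\theta w-\La_\xi(\theta,t)\}.
\end{align*}
For $t\in[\sll(\xi),\sr(\xi)]$ these functions do not depend on $t$, and we denote them by $\La_\xi(\theta)$ and $\La^*_\xi(w)$.

The typical value of $\nu_1/N$ will be
\[
x_*:=K_m(\theta_*),\qquad\text{where}\quad \theta_*:=\min\{G_m(r),G_a(a_1),G_b(b_1)\}.
\]
The deviations above $x_*$ will be governed by
\[
I^+(x):=\sup_{\theta\ge0}\Phi(\theta,x),\qquad \Phi(\theta,x):=\La_m(\theta,x)-\La_a(\theta,a_1)-\La_b(\theta,b_1).
\]
For those below $x_*$, let $x>r$ and $\omega_a(x):=K_a(G_m(x))$. For $s\ge\sr(m_a)$ and $t\le\sll(m_b)$, put
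\[
C_a(x;s,t):=\begin{cases}U_a(s)-U_m(x)+\La_b^*(x-s,t)&\text{if }s\ge\omega_a(x),\\ 0&\text{otherwise.}\end{cases}
\]
Define $\omega_b$ and $C_b$ by exchanging $a$ and $b$, and set
\[
I^-(x):=\sum_{i\ge1}C_a(x;a_i,b_{-i})+\sum_{i\ge1}C_b(x;b_i,a_{-i}),\qquad I^-(r):=\lim_{x\downarrow r}I^-(x).
\]
Finally, let
\[
I(x):=\begin{cases}+\infty&\text{if }x<r,\\ I^-(x)&\text{if }r\le x<x_*,\\ 0&\text{if }x=x_*,\\ I^+(x)&\text{if }x>x_*.\end{cases}
\]

\begin{lemma}\label{lem:I}
The function $I$ is a good rate function that vanishes only at $x_*$. The function $I^+$ is nondecreasing, and infinite on $(a_1+b_1,\infty)$. The function $I^-$ is nonincreasing and right-continuous, and it is strictly decreasing on the part of $(r,x_*]$ where it is finite.
\end{lemma}

We first prove upper bounds on each side of $x_*$.

\begin{proposition}\label{prop:up}
Under Assumption \ref{hyp},
\begin{align}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\PP(|\nu_1/N-x|<\delta)&\le-I^+(x)&&\text{for }x>x_*,\label{up+}\\
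\limsup_{N\to\infty}\frac1N\log\PP(\nu_1\le M)&\le-I^-(x)&&\text{whenever }M/N\to x>r.\label{up-}
\end{align}
\end{proposition}

We then show that both are sharp.

\begin{proposition}\label{prop:low}
Under Assumption \ref{hyp}, for every $\delta>0$,
\begin{align}
\liminf_{N\to\infty}\frac1N\log\PP(|\nu_1/N-x|<\delta)&\ge-I^+(x)&&\text{for }x>x_*,\label{low+}\\
\liminf_{N\to\infty}\frac1N\log\PP(\nu_1/N\le x+\delta)&\ge-I^-(x)&&\text{for }x>r.\label{low-}
\end{align}
\end{proposition}

Together they give our main result.

\begin{theorem}\label{thm}
Under Assumption \ref{hyp}, the law of $\nu_1/N$ under $\PP_{\la,\mu}$ satisfies a large deviation principle at speed $N$ with good rate function $I$.
\end{theorem}

\begin{corollary}\label{cor}
Assume $(H_{\rm bulk})$, $\la_1/N\to\sr(m_a)$ and $\mu_1/N\to\sr(m_b)$. Then $\nu_1/N$ satisfies a large deviation principle at speed $N$, whose rate function is infinite on $(-\infty,r)$, vanishes at $r$ and equals $I^+$ on $(r,\infty)$.
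\end{corollary}

The pairing of rows in $I^-$ is that of Weyl's inequalities $\nu_1\ge\la_i+\mu_{N+1-i}$. The simplest example in which the last row matters is $\la=(AN,0,\dots,0)$, $\mu=(0,\dots,0,-BN)$ with $A,B>0$. Put
\[
\sigma(v):=v\log v-(v-1)\log(v-1)\ \text{ for }v\ge1,\qquad\sigma(v):=-\infty\ \text{ for }v<1 .
\]
Then $x_*=A$, and Lemma \ref{lem:regimes} below gives
\[
I(x)=\sigma(A+1)+\sigma(B+1)-\sigma(x+1)-\sigma(x-A+B+1)\quad\text{on }[0,A].
\]
This agrees with Pieri's rule and Weyl's dimension formula.

Section \ref{sec:tilt} proves \eqref{up+} for a family of tilted measures, and Section \ref{sec:rate} studies the rate function. Section \ref{sec:ineq} collects the inequalities for Littlewood--Richardson coefficients that we need. They lead to \eqref{up-} in Section \ref{sec:up}. The lower bounds are proved in Section \ref{sec:low}, and the theorem and its corollary in Section \ref{sec:end}. Appendix \ref{sec:app} extends Corollary \ref{cor} to several rows and several factors.

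\section{Upper bound for measures tilted by a character}\label{sec:tilt}

We start with some conventions. We write $|\kappa|=\sum\kappa_i$, and $\kappa_{>k}$, $\kappa_{\le k}$, $\kappa_{<k}$ for the signatures formed by the rows with these indices. For $\zeta$ one row shorter than $\kappa$, the notation $\zeta\prec\kappa$ means $\kappa_{i+1}\le\zeta_i\le\kappa_i$ for all $i$. Passing to such a $\zeta$, or deleting or changing finitely many rows, does not affect the limiting measure. Our statements are applied without further comment to signatures of length $N-O(1)$.

Let $\dd$ be a distance for weak convergence and $\cG_\delta:=\{\nu:\dd(m[\nu],m)<\delta\}$. We write $o_\delta(1)$ for a quantity that tends to $0$ when first $N\to\infty$ and then $\delta\to0$. For fixed $i$, we have $\nu_i/N\ge r-o_\delta(1)$ on $\cG_\delta$. A sequence $p_N$ is \emph{negligible} if $\frac1N\log p_N\to-\infty$. All our signatures have rows $O(N)$, and all our results hold along subsequences. Since the limits in Assumption \ref{hyp} always exist along a subsequence, an estimate that holds for every convergent sequence taken from a family holds uniformly over this family.

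Let $\chi_\kappa(\theta):=s_\kappa(\e^\theta,1,\dots,1)/d_\kappa$. By the branching rule,
\begin{equation}\label{branch}
\chi_\kappa(\theta)=\sum_{\zeta\prec\kappa}\frac{d_\zeta}{d_\kappa}\,\e^{\theta(|\kappa|-|\zeta|)} .
\end{equation}
The first part of the next lemma is a known consequence of \cite{GM05}; see also \cite{GP}.

\begin{lemma}\label{lem:asym}
Let $\kappa$ have rows $O(N)$ and $m[\kappa]\to\xi$.
\begin{enumerate}
\item If $\theta\ge0$ and $y_1(\kappa)\to t$, or if $\theta\le0$ and $y_N(\kappa)\to t$, then $\frac1N\log\chi_\kappa(\theta)\to\La_\xi(\theta,t)$.
\item Let $\kappa'=(\kappa_1+1,\dots,\kappa_{i-1}+1,\kappa_{i+1},\dots,\kappa_N)$, where $i$ may depend on $N$. If $y_i(\kappa)\to y$, then $\frac1N\log(d_\kappa/d_{\kappa'})\to U_\xi(y)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_\kappa$ be a unitarily invariant Hermitian matrix with eigenvalues $y_i(\kappa)$. The Harish-Chandra--Itzykson--Zuber formula and Weyl's character formula give Kirillov's formula: for $T$ Hermitian with eigenvalues $\tau_j$,
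\begin{equation}\label{kirillov}
\E\,\e^{N\Tr(TH_\kappa)}=\frac{s_\kappa(\e^{\tau_1},\dots,\e^{\tau_N})}{d_\kappa}\;\E\,\e^{N\Tr(TH_0)}.
\end{equation}
Theorem 6 of \cite{GM05} states that, for $\theta\neq0$,
\[
\frac1N\log\E\,\e^{N\theta(H_\kappa)_{11}}\longrightarrow\theta K_\xi(\theta,t)-U_\xi(K_\xi(\theta,t))-1-\log|\theta| .
\]
For $\kappa=0$, the limiting measure is the uniform law $u$ on $[-1,0]$. We have $K_u(\theta)=1/(\e^\theta-1)$, and the limit above is $\log((1-\e^{-\theta})/\theta)$. This proves (1).

By Weyl's dimension formula, $d_\kappa/d_{\kappa'}=\frac{N^{N-1}}{(N-1)!}\prod_{j\ne i}|y_i-y_j|$. The particles are at least $1/N$ apart, so those within $\ve$ of $y_i$ contribute $O(\ve\log(1/\ve))$ to $\frac1N\sum_{j\ne i}\log|y_i-y_j|$. Weak convergence handles the others, which proves (2).
\end{proof}

Since $K_\xi(\theta,t)$ is the unique minimizer of $\theta z-U_\xi(z)$ on a half-line, $\La_\xi(\cdot,t)$ is continuously differentiable on $\R$, and
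\begin{equation}\label{deriv}
\partial_\theta\La_\xi(\theta,t)=K_\xi(\theta,t)-\frac1{\e^\theta-1},\qquad \La_\xi'=R_\xi,\qquad \La_\xi(\theta,t)\ge\La_\xi(\theta).
\end{equation}
It is also convex. To see this, take particles at the rounded quantiles of $\xi$, move the first or last one to $t$ if $t$ is outside $[\sll(\xi),\sr(\xi)]$, and use \eqref{branch} and Lemma \ref{lem:asym}. In particular $R_\xi$ is nondecreasing, with $R_\xi(-\infty)=\sll(\xi)+1$.

\begin{lemma}\label{lem:conc}
Under $(H_{\rm bulk})$, $\PP(\cG_\delta^c)$ is negligible for every $\delta>0$.
\end{lemma}

\begin{proof}
We have $\E[s_\nu/d_\nu]=s_\la s_\mu/(d_\la d_\mu)$. By \eqref{kirillov}, $H_\nu+H_0$ therefore has the same law as $H_\la+H_\mu$, where the rotations are independent of each other and of $\nu$.

Recall the following fact, from \cite{Vo91} and \cite[Theorem 3.8]{MM}. If two independent unitarily invariant matrices have deterministic, bounded and convergent spectra, then the probability that the spectral measure of their sum is at distance at least $\ve$ from the free convolution of the limits is negligible.

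Comparing Voiculescu's $R$-transforms gives $m\boxplus u=m_a\boxplus m_b$. The map $\xi\mapsto\xi\boxplus u$ is continuous and injective on the probability measures on a compact interval. Hence there is $\ve>0$ such that $\dd(m[\nu]\boxplus u,m_a\boxplus m_b)\ge2\ve$ outside $\cG_\delta$. For large $N$, conditionally on any value of $\nu$, the spectral measure of $H_\nu+H_0$ is within $\ve$ of $m[\nu]\boxplus u$ with probability at least $1/2$. So $\PP(\cG_\delta^c)$ is at most twice the probability that the spectral measure of $H_\la+H_\mu$ is at distance at least $\ve$ from $m_a\boxplus m_b$.
\end{proof}

For $\theta\ge0$, define the probability measure
\[
\PP^\theta(\nu):=\frac{\chi_\nu(\theta)}{\chi_\la(\theta)\chi_\mu(\theta)}\,\PP(\nu).
\]
Its density with respect to $\PP$ is $\e^{O(N)}$, so $\PP^\theta(\cG_\delta^c)$ is negligible too. By Lemma \ref{lem:asym},
\begin{equation}\label{density}
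\PP^\theta(\nu)=\e^{N(\Phi(\theta,\nu_1/N)+o_\delta(1))}\,\PP(\nu)\quad\text{uniformly on }\cG_\delta .
\end{equation}
The case $\theta=0$ of the next statement contains \eqref{up+}.

\begin{proposition}\label{prop:tilt}
For $\theta\ge0$, the limit
\[
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\PP^\theta(|\nu_1/N-y|<\delta)
\]
is $-\infty$ if $y<r$, and is at most $\Phi(\theta,y)-I^+(y)$ if $y\ge r$.
\end{proposition}

\begin{proof}
We may intersect the event with $\cG_\delta$. If $y<r$, the intersection is empty for small $\delta$. Otherwise, by \eqref{density} and the continuity of $\Phi$, for any $\theta'\ge0$ we have on the intersection
\[
\PP^\theta(\nu)=\e^{N(\Phi(\theta,y)-\Phi(\theta',y)+o_\delta(1))}\,\PP^{\theta'}(\nu).
\]
We sum over $\nu$, use that $\PP^{\theta'}$ has mass $1$, and optimize over $\theta'$.
\end{proof}

\section{Properties of the rate function}\label{sec:rate}

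We first check that the relation defining $m$ remains valid up to the edge.

\begin{lemma}\label{lem:sub}
We have $G_m(r)\le G_a(\sr(m_a))\wedge G_b(\sr(m_b))$. On $[0,G_m(r))$, we have $R_m=R_a+R_b$ and $\La_m=\La_a+\La_b$.
\end{lemma}

\begin{proof}
We use the Markov--Krein correspondence, as in \cite{BG15}. For $\xi\in\mathcal M$, the imaginary part of $G_\xi$ lies in $(-\pi,0)$ on the upper half-plane. Hence $\e^{G_\xi}-1$ is the Stieltjes transform of a compactly supported probability measure $\bar\xi$, with $\sr(\bar\xi)\le\sr(\xi)$. Conversely, $G_\xi=\log(1+G_{\bar\xi})$ extends analytically across $(\sr(\bar\xi),\infty)$ with real values, so $\sr(\bar\xi)=\sr(\xi)$.

For small $\theta$, Voiculescu's $R$-transform of $\bar\xi$ at $\e^\theta-1$ is $R_\xi(\theta)$. Thus $\bar m=\bar m_a\boxplus\bar m_b$. It is shown in \cite[Section 6]{GM20} that $G_{\xi\boxplus\xi'}(\sr(\xi\boxplus\xi'))\le G_\xi(\sr(\xi))$ for all compactly supported probability measures $\xi,\xi'$. This gives the first claim. The three functions $R_m,R_a,R_b$ are then analytic on $[0,G_m(r))$, and the second claim follows.
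\end{proof}

In particular, for $x>r$,
\begin{equation}\label{omega}
G_a(\omega_a(x))=G_m(x),\qquad x=\omega_a(x)+R_b(G_m(x)),
\end{equation}
and $\omega_a$ is continuous, strictly increasing and unbounded. We say that the row $\la_i$ is \emph{active} at $x$ if $a_i\ge\omega_a(x)$, and similarly for the rows of $\mu$. We also set
\[
X(\theta):=K_a(\theta,a_1)+K_b(\theta,b_1)-\frac1{\e^\theta-1},\qquad\theta>0.
\]
This function is continuous, and by \eqref{deriv} and Lemma \ref{lem:sub},
\begin{equation}\label{X}
\partial_\theta\Phi(\theta,x)=K_m(\theta)\vee x-X(\theta),\qquad X=K_m\text{ on }(0,\theta_*),\qquad X(\infty)=a_1+b_1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:I}]
The function $I^+$ is a supremum of continuous nondecreasing functions. By \eqref{X}, it is infinite for $x>a_1+b_1$. If $x>x_*$, then $\partial_\theta\Phi(\cdot,x)$ vanishes on $(0,G_m(x)]$ and is positive on the nonempty interval $(G_m(x),\theta_*)$. Hence $I^+(x)>0$.

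Next let $r<x<x'$ and $s\ge\omega_a(x')$. By \eqref{omega}, $x'-s\le R_b(G_m(x'))$. The supremum defining $\La_b^*(x'-s,t)$ can therefore be restricted to $\theta\le G_m(x')$, which gives
\begin{equation}\label{mono}
C_a(x;s,t)\ge C_a(x';s,t)+\int_x^{x'}\big(G_m(y)-G_m(x')\big)\,\dd y .
\end{equation}
The integral is positive. If $s=\omega_a(x')$, the supremum is attained at $\theta=G_m(x')$, and $C_a(x';s,t)=(\La_m-\La_a-\La_b)(\theta)=0$. It follows that $C_a(\cdot;s,t)$ is nonnegative and nonincreasing. It is lower semicontinuous because $\La_b^*(\cdot,t)$ is. These three properties pass to $I^-$, and the last two imply right-continuity.

If $r<x'\le x_*$, then $\la_1$ or $\mu_1$ is active at $x'$. So \eqref{mono} gives the strict monotonicity of $I^-$, and its positivity on $[r,x_*)$. The claims about $I$ follow.
\end{proof}

The cost $C_a(x;s,t)$ has two regimes, according to whether it depends on $t$. For $t\le\sll(m_b)$, let
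\[
\beta_b(t):=R_b(G_b(t))=t+\frac1{1-\e^{G_b(t)}}\ \ge\ t+1 .
\]
This function is continuous and nonincreasing. We call the pair $(s,t)$ \emph{detached} at $x$ if $x-s\le\beta_b(t)$, and we use the same word when $a$ and $b$ are exchanged.

\begin{lemma}\label{lem:regimes}
Let $x>r$, $s\ge\sr(m_a)$ and $t\le\sll(m_b)$.
\begin{enumerate}
\item If $(s,t)$ is detached, then $s\ge\omega_a(x)$ and
\[
C_a(x;s,t)=U_a(s)+U_b(t)+1-U_m(x)-\sigma(x-s-t).
\]
\item If $x-s\ge\beta_b(t)$, $x-s-t>1$ and $s\ge\omega_a(x)$, then $R_b(\theta)=x-s$ for some real $\theta\in[G_b(t),G_m(x)]$. For any such $\theta$ and any $t'\in[t,\sll(m_b)]$,
\[
C_a(x;s,t')=U_a(s)-U_m(x)+\theta(x-s)-\La_b(\theta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $x-s\le R_b(G_m(x))$, so $s\ge\omega_a(x)$. Put $v=x-s-t$. If $v<1$, both sides are infinite, since $\partial_\theta\La_b(-\infty,t)=t+1$. Let $v\ge1$. For $\theta\le G_b(t)$,
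\[
\theta(x-s)-\La_b(\theta,t)=U_b(t)+1+\theta(v-1)+\log(1-\e^\theta).
\]
Both sides are concave. If $G_b(t)$ is finite, their derivative at $G_b(t)$ is nonpositive. The supremum of the left side is then that of the right side over $\theta<0$, namely $U_b(t)+1-\sigma(v)$. If $G_b(t)=-\infty$, then $v=1$ and the supremum is the limit as $\theta\to-\infty$. By the continuity of $U_b$, this limit is $U_b(t)+1$.

(2) We have $R_b(G_b(t))\le x-s\le R_b(G_m(x))$, and the first inequality is strict if $G_b(t)=-\infty$. So $\theta$ exists. As $\theta\ge G_b(t')$, the convex function $\La_b(\cdot,t')$ has at $\theta$ the value $\La_b(\theta)$ and the derivative $x-s$.
\end{proof}

We record a consequence of \eqref{mono} and of part (1).

\begin{remark}\label{rem:finite}
If $I^-(x)<\infty$ and $x'>x$, then only finitely many rows are active at $x'$. Moreover $x'-a_i-b_{-i}>1$ and $x'-b_i-a_{-i}>1$ for all $i$.
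\end{remark}

\section{Inequalities for Littlewood--Richardson coefficients}\label{sec:ineq}

The first inequality removes the first row of $\la$. For $\kappa\in\Z^N$ such that $\kappa_{>1}$ is a signature, let
\[
\tilde c(\kappa):=\sum_{\substack{\mu'\prec\mu\\ |\mu|-|\mu'|=\kappa_1-\la_1}}c^{\kappa_{>1}}_{\la_{>1}\,\mu'} .
\]
For a signature $\nu$, let $\hat\nu:=(\nu_2-1,\nu_1+1,\nu_3,\dots,\nu_N)$. The proof below is a parabolic version of the classical description of tensor product multiplicities in \cite{PRV}.

\begin{lemma}\label{lem:levi}
For every signature $\nu$, we have $\tilde c(\nu)-\tilde c(\hat\nu)\le c_{\la\mu}^\nu\le\tilde c(\nu)$.
\end{lemma}

\begin{proof}
Let $e_j,f_j$ be the Chevalley generators of $\mathfrak{gl}_N$ and $\mathfrak n^-$ the subalgebra generated by the $f_j$. Let $\mathfrak l=\mathfrak{gl}_1\oplus\mathfrak{gl}_{N-1}$ and $\mathfrak p=\mathfrak l+\mathfrak n^-$, and let $\mathfrak u$ be the nilradical of $\mathfrak p$, spanned by the matrix units $E_{j1}$, $j\ge2$. The quotient $W_\kappa:=V_\kappa/\mathfrak uV_\kappa$ is the irreducible $\mathfrak l$-module of highest weight $\kappa$. By complete reducibility, $\dim\Hom_{\mathfrak p}(V,W_\la)$ is thus the multiplicity of $V_\la$ in any representation $V$. Taking $V=V_\nu\otimes V_\mu^*$, we get
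\[
c_{\la\mu}^\nu=\dim\Hom_{\mathfrak p}(V_\nu,F),\qquad F:=W_\la\otimes V_\mu .
\]

Put $n_j=\nu_j-\nu_{j+1}+1$. As an $\mathfrak n^-$-module, $V_\nu=U(\mathfrak n^-)/\sum_jU(\mathfrak n^-)f_j^{n_j}$, by \cite[\S21.4]{Hu}. By the Poincar\'e--Birkhoff--Witt theorem, $V_\nu$ is then the $\mathfrak p$-module with one generator $v$ of weight $\nu$ and the relations $e_jv=0$ for $j\ge2$ and $f_j^{n_j}v=0$ for $j\ge1$.

Let $F_\kappa$ be the space of vectors of $F$ of weight $\kappa$ killed by $e_2,\dots,e_{N-1}$. By the branching rule, $\dim F_\kappa=\tilde c(\kappa)$. For $j\ge2$, the operator $f_j^{n_j}$ vanishes on $F_\nu$ by $\mathfrak{sl}_2$ theory. So $c_{\la\mu}^\nu$ is the dimension of the kernel of $f_1^{n_1}$ on $F_\nu$. Since $f_1$ commutes with $e_2,\dots,e_{N-1}$, this operator maps $F_\nu$ into $F_{\hat\nu}$, and both inequalities follow.
\end{proof}

We turn to the distribution function of $\nu_1$. For signatures $\alpha,\la$ of equal length, let $S(\alpha/\la)=s_{\alpha/\la}(1^N)$ be the number of semistandard tableaux of shape $\alpha/\la$ with entries in $\{1,\dots,N\}$. It is zero unless $\la\le\alpha$ coordinatewise. Given an integer $M$, put $\kappa^\vee:=(M-\kappa_N,\dots,M-\kappa_1)$.

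\begin{lemma}\label{lem:skew}\mbox{}
\begin{enumerate}
\item We have $\PP_{\la,\mu}(\nu_1\le M)=S(\mu^\vee/\la)/(d_\la d_\mu)$. This probability is a nonincreasing function of $\la$ and of $\mu$.
\item If $\tilde\alpha\le\alpha$ and $\tilde\la\le\la$, with equality beyond the $j$th row, then
\[
S(\alpha/\la)\,S(\tilde\alpha_{\le j}/\tilde\la_{\le j})\ge S(\tilde\alpha/\tilde\la)\,S(\alpha_{\le j}/\la_{\le j}).
\]
\item If $j$ is fixed and $(\alpha_i-\la_i)/N\to v_i-1>0$ for $i\le j$, then $\frac1N\log S(\alpha_{\le j}/\la_{\le j})\to\sum_{i\le j}\sigma(v_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V_{\kappa^\vee}=\det^M\otimes V_\kappa^*$, we have $c_{\la\mu}^\nu=c_{\la\,\nu^\vee}^{\mu^\vee}$. The signature $\nu^\vee$ is a partition exactly when $\nu_1\le M$. Hence, as symmetric functions,
\begin{equation}\label{skew}
s_{\mu^\vee/\la}=\sum_{\nu_1\le M}c_{\la\mu}^\nu\,s_{\nu^\vee}.
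\end{equation}
As $d_{\nu^\vee}=d_\nu$, the formula in (1) follows.

We now use the cell transfer inequality of Lam and Pylyavskyy \cite{LP}; see also \cite{LPP}. With coordinatewise maxima and minima, it gives
\[
S(\alpha/\la)\,S(\alpha'/\la')\le S\big(\max(\alpha,\alpha')/\max(\la,\la')\big)\,S\big(\min(\alpha,\alpha')/\min(\la,\la')\big).
\]
Take $\alpha=\mu^\vee$ and $\la'\le\la$, and let $\alpha'$ be obtained by adding a large integer to all rows of $\alpha$. Then $S(\alpha'/\la)=d_\la d_\mu$ and $S(\alpha'/\la')=d_{\la'}d_\mu$. We obtain the monotonicity in $\la$, and that in $\mu$ follows by symmetry.

For (2), translate the rows of $\alpha/\la$ beyond the $j$th far to the left, so that they share no column with the first $j$ rows. Apply the cell transfer inequality to this shape and to $\tilde\alpha/\tilde\la$. The result is (2) multiplied by $S(\alpha_{>j}/\la_{>j})$. If this factor vanishes, both sides of (2) are zero.

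In (3), the upper bound comes from filling the rows independently. For the lower bound, fix $n$ and cut row $i$ into $n$ pieces at the columns $\lfloor\la_i+\frac ln(\alpha_i-\la_i)\rfloor$, $0\le l\le n$. Take $n+j$ consecutive blocks of $\lfloor N/(n+j)\rfloor$ letters. Fill the $l$th piece of row $i$ with any nondecreasing word from block number $l+i$. Going down a column, $l$ does not decrease and $i$ increases, so the filling is semistandard. The number of these fillings has exponential rate $\frac n{n+j}\sum_i\sigma\big(1+\frac{n+j}n(v_i-1)\big)$, and we let $n\to\infty$.
\end{proof}

The monotonicity in (1) will be used together with two truncations.

\begin{remark}\label{rem:trunc}
Replacing $\la_i$ by $\la_i\wedge\lfloor N\sr(m_a)\rfloor$ for all $i>n$ turns $a_i$ into $\sr(m_a)$ for $i>n$. Replacing every $\la_i$ by $\la_i\vee\lfloor N(\sll(m_a)+1)\rfloor$ turns every $a_{-i}$ into $\sll(m_a)$. Neither operation changes the other limits in Assumption \ref{hyp}. Indeed, $\sll(m_a)+1\le\sr(m_a)$, and for $\ve N\le i\le(1-\ve)N$ the ratio $\la_i/N$ is within $\ve+o(1)$ of $[\sll(m_a)+1,\sr(m_a)]$.
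\end{remark}

\section{Upper bound below the typical value}\label{sec:up}

A \emph{marking} is a list of real numbers $\theta_1\le\dots\le\theta_k$ in which $p$ indices are of type $a$ and $q=k-p$ are of type $b$. If $i$ is the $j$th index of type $a$, we say that $i$ marks the row $\la_j$, and we set
\[
h_i(y):=U_m(y)-U_a(a_j)-\theta_i(y-a_j)+\La_b(\theta_i).
\]
Indices of type $b$ mark $\mu_1,\dots,\mu_q$, with the symmetric definition of $h_i$. The marking is \emph{admissible} if
\[
\La_b(\theta_i,b_{q+1})=\La_b(\theta_i,b_{-1})=\La_b(\theta_i)
\]
for all $i$ of type $a$, and symmetrically for type $b$. This condition holds when $\theta_i\le G_b(b_{q+1})$ and either $\theta_i\ge G_b(b_{-1})$ or $b_{-1}=\sll(m_b)$. It is preserved when $b_{q+1}$ or $b_{-1}$ moves towards the support of $m_b$.

The following estimate plays the part that the identity $\E\chi_\nu=\chi_\la\chi_\mu$ played in Section \ref{sec:tilt}.

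\begin{lemma}\label{lem:mark}
For an admissible marking,
\begin{equation}\label{mark1}
\sum_{\nu\in\cG_\delta}\frac{c_{\la\mu}^\nu\,d_\nu}{d_\la d_\mu}\exp\Big(-N\sum_{i\le k}h_i(\nu_i/N)\Big)\le\e^{No_\delta(1)}.
\end{equation}
If moreover $k\ge1$ and the index $1$ is of type $a$, then
\begin{equation}\label{mark2}
\sum_{\nu\in\cG_\delta}\frac{\tilde c(\hat\nu)\,d_\nu}{d_\la d_\mu}\exp\Big(-N\sum_{i\le k}h_i(\hat\nu_i/N)\Big)\le\e^{No_\delta(1)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_i$ be the row marked by $i$. Put $\ell_i=\La_b(\theta_i)$ for type $a$ and $\ell_i=\La_a(\theta_i)$ for type $b$. We claim that
\begin{equation}\label{Z}
\sum_\nu c_{\la\mu}^\nu\,d_{\nu_{>k}}\,\e^{\sum_{i\le k}\theta_i\nu_i}\le d_{\la_{>p}}d_{\mu_{>q}}\exp\Big(\sum_{i\le k}(\theta_i\rho_i+N\ell_i)+o(N)\Big).
\end{equation}
For $k=0$, the left side equals $d_\la d_\mu$. Let $k\ge1$ and assume, by symmetry, that $1$ is of type $a$. By Lemma \ref{lem:levi}, the left side is at most
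\[
\tilde Z:=\sum_\kappa\tilde c(\kappa)\,d_{\kappa_{>k}}\e^{\sum_{i\le k}\theta_i\kappa_i}
=\e^{\theta_1\la_1}\sum_{\mu'\prec\mu}\e^{\theta_1(|\mu|-|\mu'|)}\sum_{\nu'}c_{\la_{>1}\mu'}^{\nu'}\,d_{\nu'_{>k-1}}\e^{\sum_{i=2}^k\theta_i\nu'_{i-1}}.
\]
By interlacing, $\theta_2,\dots,\theta_k$ is an admissible marking of every convergent sequence $(\la_{>1},\mu')$. The induction hypothesis therefore bounds the inner sum uniformly in $\mu'$. In this bound, the index $i$ that marked $\mu_j$ now marks $\mu_j'$. Since $\theta_1\le\theta_i$ and $\mu_j'\le\mu_j$,
\[
\theta_1(\mu_j-\mu_j')+\theta_i\mu_j'\le\theta_i\mu_j .
\]
This is where the order of the $\theta_i$ is used. There are $O(N^q)$ choices for $\mu'_{\le q}$, and $\zeta:=\mu'_{>q}\prec\mu_{>q}$. Hence
\[
\tilde Z\le d_{\la_{>p}}\exp\Big(\sum_{i=1}^k\theta_i\rho_i+N\sum_{i=2}^k\ell_i+o(N)\Big)\sum_{\zeta\prec\mu_{>q}}d_\zeta\,\e^{\theta_1(|\mu_{>q}|-|\zeta|)}.
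\]
By \eqref{branch}, Lemma \ref{lem:asym}(1) and admissibility, the last sum is $d_{\mu_{>q}}\e^{N\ell_1+o(N)}$. This proves \eqref{Z}, and shows that its right side also bounds $\tilde Z$.

It remains to use Lemma \ref{lem:asym}(2). It gives $d_\la=d_{\la_{>p}}\exp(N\sum_{j\le p}(U_a(a_j)+1)+o(N))$, and likewise for $\mu$. For $\nu\in\cG_\delta$, and for both $\kappa=\nu$ and $\kappa=\hat\nu$, it gives
\[
d_\nu=d_{\kappa_{>k}}\exp\Big(N\sum_{i\le k}\big(U_m(\kappa_i/N)+1\big)+No_\delta(1)\Big).
\]
(When $k=1$ and $\kappa=\hat\nu$, this is the case $i=2$ of that lemma.) Substituting these expressions, \eqref{mark1} follows from \eqref{Z}, and \eqref{mark2} follows from the bound on $\tilde Z$.
\end{proof}

\begin{proof}[Proof of \eqref{up-}]
We may take $M$ to be an integer. Apply the first truncation of Remark \ref{rem:trunc} to $\la$ and $\mu$. It does not decrease $\PP(\nu_1\le M)$, and it cuts both series in $I^-(x)$ after $n$ terms. Since $n$ is arbitrary, we may assume that finitely many rows are active at $x$. We argue by induction on their number.

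\emph{Case 1: $(a_1,b_{-1})$ or $(b_1,a_{-1})$ is detached.} By symmetry, consider the first pair. Let $\alpha=\mu^\vee$, and suppose that $\alpha_1\ge\la_1$, since otherwise the probability is zero. Filling the first row independently of the others gives
\[
S(\alpha/\la)\le\binom{\alpha_1-\la_1+N-1}{N-1}S(\alpha_{>1}/\la_{>1}).
\]
The binomial coefficient has exponential rate $\sigma(x-a_1-b_{-1})$. Apply \eqref{skew} to the signatures $\la_{>1}$ and $\mu_{<N}$, of length $N-1$, and evaluate at $1^N$. As $s_{\nu^\vee}(1^N)=d_{(M,\nu)}$ for $\nu$ of length $N-1$, we get
\[
S(\alpha_{>1}/\la_{>1})=d_{\la_{>1}}d_{\mu_{<N}}\,\E_{\la_{>1},\mu_{<N}}\Big[\mathbf 1_{\nu_1\le M}\frac{d_{(M,\nu)}}{d_\nu}\Big].
\]
The ratio in the expectation is at most $\e^{O(N)}$, and it equals $\e^{N(U_m(x)+1+o_\delta(1))}$ on $\cG_\delta$. By Lemmas \ref{lem:asym}(2), \ref{lem:conc} and \ref{lem:regimes}(1), up to a negligible term,
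\[
\PP_{\la,\mu}(\nu_1\le M)\le\e^{-N(C_a(x;a_1,b_{-1})-o_\delta(1))}\,\PP_{\la_{>1},\mu_{<N}}(\nu_1\le M).
\]
The pair $(\la_{>1},\mu_{<N})$ has one active row fewer, and its function $I^-$ consists of all the other terms of $I^-(x)$. The induction hypothesis concludes.

\emph{Case 2: neither pair is detached.} Let $\la_1,\dots,\la_p$ and $\mu_1,\dots,\mu_q$ be the active rows. For $j\le p$, Lemma \ref{lem:regimes}(2) applies with $s=a_j$, $t=b_{-1}$ and $t'=b_{-j}$. Take the largest $\theta$ that it provides; this is nondecreasing in $j$. Do the same for $\mu$, and merge the two lists into a marking. It is admissible because $\theta_i\le G_m(x)\le G_a(a_{p+1})\wedge G_b(b_{q+1})$, and by the same lemma
\[
\sum_{i\le k}h_i(x)=-I^-(x).
\]
Since $h_i'=G_m-\theta_i\ge0$ on $(r,x]$, we have $h_i(\nu_i/N)\le h_i(x)+o_\delta(1)$ on $\cG_\delta\cap\{\nu_1\le M\}$. Now \eqref{mark1} and Lemma \ref{lem:conc} give \eqref{up-}.
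\end{proof}

\section{The lower bounds}\label{sec:low}

\subsection{Above the typical value}

\begin{proof}[Proof of \eqref{low+}]
Since $I^+$ is nondecreasing and infinite beyond $a_1+b_1$, we may assume $x_*<x<a_1+b_1$. By \eqref{X}, $\theta_*$ is then finite and $X(\theta_*)=x_*$. So there is $\theta>\theta_*$ with $X(\theta)=x$, and $K_m(\theta)\le x_*<x$. For $y\ne x$, we get
\[
\partial_\theta\Phi(\theta,y)=K_m(\theta)\vee y-x\ne0,
\]
and hence $\Phi(\theta,y)<I^+(y)$. As $\nu_1/N$ stays in a compact set, Proposition \ref{prop:tilt} shows that the event $\cG_\delta\cap\{|\nu_1/N-x|<\delta\}$ has $\PP^\theta$-probability tending to $1$. By \eqref{density}, its $\PP$-probability is at least $\e^{-N(\Phi(\theta,x)+o_\delta(1))}$. We conclude because $\Phi(\theta,x)\le I^+(x)$ and the left side of \eqref{low+} is monotone in $\delta$.
\end{proof}

\subsection{Below the typical value, without outliers at the bottom}

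In this subsection we assume that $a_{-1}=\sll(m_a)$ and $b_{-1}=\sll(m_b)$. Let $x>r$, and suppose that the active rows are $\la_1,\dots,\la_p,\mu_1,\dots,\mu_q$. With $\la_j$ we associate the function
\[
y\mapsto U_m(y)-U_a(a_j)-\La_b^*(y-a_j),
\]
and symmetrically with $\mu_j$. The values at $x$ of these $k=p+q$ functions add up to $-I^-(x)$. We say that the data are \emph{generic} at $x$ if the functions are finite near $x$, are differentiable at $x$, and can be numbered $g_1,\dots,g_k$ so that
\[
g_i'(x)=G_m(x)-\theta_i,\qquad\theta_1<\dots<\theta_k<\theta_{k+1}:=G_m(x).
\]
If $g_i$ belongs to $\la_j$, then $R_b(\theta_i)=x-a_j$. The numbering thus respects the order of the rows of each signature. It defines an admissible marking, for which $h_i(x)=g_i(x)$ and $h_i'(x)=g_i'(x)$.

We will place the first $k$ rows of $\nu$ at distinct positions just above $xN$. Keeping them apart is what makes the negative term in Lemma \ref{lem:levi} small. For $\eta,\delta>0$, let $x_i:=x+(k+1-i)\eta$ and
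\[
\mathsf E^k_\delta:=\cG_\delta\cap\big\{|\nu_i/N-x_i|<\delta\text{ for }i\le k,\ \ \nu_{k+1}/N<x+\delta\big\}.
\]

\begin{lemma}\label{lem:generic}
Assume that the data are generic at $x$. There is $\eta_0>0$, depending only on $x$, $m_a$, $m_b$ and the limits of the active rows, such that for $\eta<\eta_0$ and all $\delta>0$,
\[
\liminf_{N\to\infty}\frac1N\log\PP(\mathsf E_\delta^k)\ge\sum_{i\le k}g_i(x_i).
\]
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $x>x_*$, and $\PP(\mathsf E_\delta^0)\to1$ by \eqref{up+} and Lemmas \ref{lem:I} and \ref{lem:conc}.

Let $k\ge1$ and assume, by symmetry, that $g_1$ belongs to $\la_1$. The events increase with $\delta$, so we may take $\delta<\eta/4$ and allow errors $o_\delta(1)$. By Lemma \ref{lem:levi}, $\PP(\mathsf E_\delta^k)\ge T_1-T_2$, where
\[
T_1:=\sum_{\nu\in\mathsf E_\delta^k}\frac{\tilde c(\nu)\,d_\nu}{d_\la d_\mu},\qquad T_2:=\sum_{\nu\in\mathsf E_\delta^k}\frac{\tilde c(\hat\nu)\,d_\nu}{d_\la d_\mu}.
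\]

\emph{The first term.} Writing $\nu=(\la_1+|\mu|-|\mu'|,\nu')$, we have
\[
T_1=\sum_{\mu'\prec\mu}\frac{d_{\mu'}}{d_\mu}\sum_{\nu':\,\nu\in\mathsf E_\delta^k}\PP_{\la_{>1},\mu'}(\nu')\;\frac{d_\nu\,d_{\la_{>1}}}{d_{\nu'}\,d_\la}.
\]
By Lemma \ref{lem:asym}(2), the last fraction is $\e^{N(U_m(x_1)-U_a(a_1)+o_\delta(1))}$. For large $N$, we have $\nu\in\mathsf E_\delta^k$ as soon as $\nu'\in\mathsf E^{k-1}_{\delta/2}$ and $|\nu_1/N-x_1|<\delta$.

We keep only the terms $\mu'=(\mu_{\le q},\zeta)$ with $\zeta\prec\mu_{>q}$. Every convergent sequence of such pairs $(\la_{>1},\mu')$ has no outlier at the bottom and is generic at $x$, with functions $g_2,\dots,g_k$. By induction, uniformly in $\zeta$,
\[
\PP_{\la_{>1},\mu'}(\mathsf E_{\delta/2}^{k-1})\ge\exp\Big(N\sum_{i=2}^kg_i(x_i)-o(N)\Big).
\]
Lemma \ref{lem:asym}(2) also gives $d_{\mu'}/d_\mu=\e^{o(N)}d_\zeta/d_{\mu_{>q}}$. Draw $\zeta$ with probability $d_\zeta/d_{\mu_{>q}}$. By \eqref{branch} and Lemma \ref{lem:asym}(1), the normalized logarithmic Laplace transform of $|\mu|-|\mu'|=|\mu_{>q}|-|\zeta|$ converges on $\R$ to the differentiable function $\La_b(\cdot,b_{q+1})$. We have $\La_b^*(\cdot,b_{q+1})\le\La_b^*$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the event $|\nu_1/N-x_1|<\delta$ therefore has probability at least $\e^{-N\La_b^*(x_1-a_1)-o(N)}$. Altogether,
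\[
T_1\ge\exp\Big(N\sum_{i\le k}g_i(x_i)-No_\delta(1)\Big).
\]

\emph{The second term.} On $\mathsf E_\delta^k$, we have $\sum_{i\le k}h_i(\hat\nu_i/N)\le\Gamma+o_\delta(1)$, where
\[
\Gamma:=h_1(x_2)+h_2(x_1)+\sum_{i=3}^kh_i(x_i)\ \text{ if }k\ge2,\qquad\Gamma:=h_1(x)\ \text{ if }k=1 .
\]
For $k=1$ we used that $h_1$ is nondecreasing on $[r,x]$. By \eqref{mark2}, $T_2\le\e^{N(\Gamma+o_\delta(1))}$. Expanding to first order at $x$, we find in both cases
\[
\sum_{i\le k}g_i(x_i)-\Gamma=(\theta_2-\theta_1)\eta+o(\eta).
\]
This is positive for small $\eta$. For $\delta$ small enough we then have $T_2=o(T_1)$, which ends the proof.
\end{proof}

Let us define
\[
L(x):=\lim_{\delta\downarrow0}\limsup_{N\to\infty}\Big(-\frac1N\log\PP(\nu_1/N\le x+\delta)\Big),
\]
so that \eqref{low-} reads $L(x)\le I^-(x)$. The function $L$ is right-continuous. By Lemma \ref{lem:skew}(1), it does not decrease when rows of $\la$ or $\mu$ are increased.

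\begin{proof}[Proof of \eqref{low-} without outliers at the bottom]
For generic data, it suffices to let $\eta\to0$ in Lemma \ref{lem:generic}. In general we may assume $I^-(x)<\infty$. As $L$ is right-continuous and $I^-$ is nonincreasing, it is enough to prove the inequality at points $x'>x$ arbitrarily close to $x$. Choose $x'$ such that no $a_i$ equals $\omega_a(x')$ and no $b_i$ equals $\omega_b(x')$. By Remark \ref{rem:finite} and \eqref{omega}, finitely many rows are active at $x'$, and each active $\la_j$ satisfies
\[
x'-a_j\in\big(R_b(-\infty),R_b(G_m(x'))\big).
\]
On this open interval, $\La_b^*$ is finite and convex, hence continuous, and differentiable outside a countable set. Its derivative $\theta$ at a point $w$ solves $R_b(\theta)=w$. Thus $\theta<G_m(x')$, and distinct points give distinct derivatives. The same holds for the active rows of $\mu$.

We can therefore make the data generic at $x'$ by adding $\lfloor\ve_jN\rfloor$ to the active rows of each signature, with suitable arbitrarily small $\ve_1>\ve_2>\dots>0$. This does not decrease $L(x')$, and it changes $I^-(x')$ by as little as we wish. Hence $L(x')\le I^-(x')$.
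\end{proof}

\subsection{Below the typical value, in general}

\begin{proof}[Proof of \eqref{low-}]
Assume $I^-(x)<\infty$. After increasing $x$ slightly as above, we may suppose that the conclusions of Remark \ref{rem:finite} hold at $x$. The sequence $x-a_i-\beta_b(b_{-i})$ is nondecreasing, and a detached pair involves an active row. So the detached pairs $(a_i,b_{-i})$ are those with $i\le j$, for some finite $j$.

Suppose $j\ge1$. On the segment from $(a_j,b_{-j})$ to $(a_{j+1},b_{-j-1})$ there is a point $(s,t)$ with $x-s=\beta_b(t)$. It satisfies $x-s-t>1$, because both ends of the segment do. Define $\tilde\la$ by replacing the first $j$ rows of $\la$ with a common value $sN+o(N)$ in $[\la_{j+1},\la_j]$. Define $\tilde\mu$ by replacing the last $j$ rows of $\mu$ with a common value $(t+1)N+o(N)$ in $[\mu_{N+1-j},\mu_{N-j}]$. Let $\tilde L$ and $\tilde I^-$ be the functions associated with $(\tilde\la,\tilde\mu)$.

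We have $\tilde\la\le\la$ and $\tilde\mu^\vee\le\mu^\vee$, with equality beyond the $j$th row. By Lemma \ref{lem:skew}(1) and (2), with $M=\lfloor(x+\delta)N\rfloor$,
\[
\PP_{\la,\mu}(\nu_1\le M)\ge\PP_{\tilde\la,\tilde\mu}(\nu_1\le M)\;\frac{d_{\tilde\la}d_{\tilde\mu}}{d_\la d_\mu}\;\frac{S((\mu^\vee)_{\le j}/\la_{\le j})}{S((\tilde\mu^\vee)_{\le j}/\tilde\la_{\le j})}.
\]
We evaluate the two fractions by Lemmas \ref{lem:asym}(2) and \ref{lem:skew}(3), and let $\delta\to0$. All the pairs involved are detached, so Lemma \ref{lem:regimes}(1) turns the result into
\[
L(x)-I^-(x)\le\tilde L(x)-\tilde I^-(x).
\]
It is therefore enough to treat $(\tilde\la,\tilde\mu)$. We make the same reduction for the pairs $(b_i,a_{-i})$, which involve other rows.

Every pair with an active row now satisfies the hypotheses of Lemma \ref{lem:regimes}(2). By that lemma, $I^-(x)$ does not change if we remove all outliers at the bottom, using the second truncation of Remark \ref{rem:trunc}. This operation does not decrease $L(x)$, and the previous subsection applies.
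\end{proof}

\section{Proof of the theorem and of its corollary}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm}]
The variable $\nu_1/N$ stays in a compact set. By \cite[Theorem 4.1.11]{DZ}, it suffices to show that, for every $x$, the upper and lower limits of $\frac1N\log\PP(|\nu_1/N-x|<\delta)$ both tend to $-I(x)$ as $\delta\to0$. For $x<r$ this is Proposition \ref{prop:tilt}. For $x>x_*$ it is \eqref{up+} and \eqref{low+}.

Let $r\le x<x_*$. The upper bound follows from \eqref{up-} at $x+\delta$ and the right-continuity of $I^-$. For the lower bound, assume $I(x)<\infty$ and write
\[
\PP(|\nu_1/N-x|<\delta)=\PP(\nu_1/N<x+\delta)-\PP(\nu_1/N\le x-\delta).
\]
By \eqref{low-} at $x+\delta/2$, the first term is at least $\e^{-NI(x)-o(N)}$. The second is negligible if $x=r$. If $x>r$ and $\delta$ is small, it is exponentially smaller than the first, by \eqref{up-} and because $I^-(x-\delta)>I^-(x)$.

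Finally, $I$ is positive away from $x_*$, so the upper bounds imply that $\nu_1/N\to x_*$ in probability. This settles the case $x=x_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{lem:sub}, $\theta_*=G_m(r)$, so $x_*=r$. The function $I$ then has the stated form and does not depend on the $a_{-i}$ and $b_{-i}$. Every subsequence has a further subsequence satisfying $(H_{\rm edge})$, and Theorem \ref{thm} applies to it with this same rate function.
\end{proof}

\appendix
\section{Several rows and several factors}\label{sec:app}

Fix $n\ge2$. Let $\la^{(1)},\dots,\la^{(n)}$ have rows $O(N)$, with $m[\la^{(l)}]\to m_l$ and $\la_1^{(l)}/N\to\sr(m_l)$. Draw a component $V_\nu$ of $\bigotimes_lV_{\la^{(l)}}$ with probability proportional to its dimension. In this appendix, $m:=m_1\otimes\dots\otimes m_n$, $r:=\sr(m)$ and
\[
\Phi(\theta,x):=\La_m(\theta,x)-\sum_{l\le n}\La_{m_l}(\theta),\qquad I^+(x):=\sup_{\theta\ge0}\Phi(\theta,x).
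\]

\begin{theorem}
For every $k$, the vector $(\nu_1,\dots,\nu_k)/N$ satisfies a large deviation principle at speed $N$. Its good rate function is $\sum_{i\le k}I^+(x_i)$ if $x_1\ge\dots\ge x_k\ge r$, and $+\infty$ otherwise.
\end{theorem}

\begin{proof}
By \eqref{kirillov}, the sum of $H_\nu$ and of $n-1$ independent copies of $H_0$ has the law of $\sum_lH_{\la^{(l)}}$. The fact quoted in the proof of Lemma \ref{lem:conc} extends to $n$ summands by successive conditioning, so that lemma still holds. Lemma \ref{lem:sub} extends by induction on $n$. Thus \eqref{X} holds with $\theta_*=G_m(r)$,
\[
X(\theta)=\sum_lK_{m_l}(\theta)-\frac{n-1}{\e^\theta-1}\qquad\text{and}\qquad X(\infty)=\sum_l\sr(m_l).
\]

For $\theta_1\ge\dots\ge\theta_k\ge0$, let $\PP^\theta$ have density proportional to $s_\nu(\e^{\theta_1},\dots,\e^{\theta_k},1,\dots,1)/d_\nu$. Guionnet and Husson \cite{GH22} proved that the limit of a spherical integral of rank $k$ is the sum of $k$ rank one limits, the $i$th largest parameter being matched with the $i$th largest eigenvalue. By \eqref{kirillov}, the density is therefore $\exp(N\sum_i\Phi(\theta_i,\nu_i/N)+No_\delta(1))$ on $\cG_\delta$. As in Proposition \ref{prop:tilt}, small neighborhoods of a point $y_1\ge\dots\ge y_k\ge r$ have $\PP^\theta$-probability of exponential rate at most
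\begin{equation}\label{multi}
\sum_{i\le k}\big(\Phi(\theta_i,y_i)-\Phi(\theta_i',y_i)\big),\qquad\text{for any }\theta_1'\ge\dots\ge\theta_k'\ge0 .
\end{equation}
Other points have neighborhoods of negligible probability. Since $\partial_\theta\Phi(\theta,y)$ is nondecreasing in $y$, sorting the $\theta_i'$ in decreasing order can only increase $\sum_i\Phi(\theta'_i,y_i)$. Taking $\theta=0$ thus gives the upper bound.

The function $I^+$ is nondecreasing, and infinite beyond $X(\infty)$. For the lower bound it is therefore enough to consider points where, for some $j\ge0$, the coordinates $x_1>\dots>x_j$ lie in $(r,X(\infty))$ and the others equal $r$. For $i\le j$, let $\theta_i$ be the smallest solution of $X(\theta)=x_i$ in $(\theta_*,\infty)$. Then $\theta_1>\dots>\theta_j$. Put $\theta_i=0$ for $i>j$.

For every $y\ne x$ we can make \eqref{multi} negative. If $y_i\ne x_i$ for some $i\le j$, we move $\theta_i$ slightly, as in the proof of \eqref{low+}. Otherwise $y_{j+1}>r$, and we replace $\theta_{j+1}$ by a point of $(G_m(y_{j+1}),\theta_*)$. So $\PP^\theta$ concentrates at $x$, and every neighborhood of $x$ has $\PP$-probability at least $\exp(-N\sum_i\Phi(\theta_i,x_i)-o(N))$. As $\Phi(\theta_i,x_i)\le I^+(x_i)$, this is the lower bound.
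\end{proof}

\end{document}
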